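\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\A}{A^{\alpha,p}_{\bl,\bc}}
\newcommand{\U}{U^{\alpha,p}_{\bl,\bc}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Vr}{\mathcal{V}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\vol}{\operatorname{vol}}

\title{Embeddings of neural network approximation spaces:\\
the critical index and the full Sobolev scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
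\maketitle

\begin{abstract}
We study the spaces of functions on $[0,1]^d$ that ReLU networks with $n$ weights approximate in $L^p$ at the rate $n^{-\alpha}$, when the depth and the size of the weights are limited by prescribed functions of $n$. Grohs and Voigtlaender determined when these spaces embed into the continuous or the H\"older continuous functions, apart from a critical value of $\alpha$, which they left open. We give necessary and sufficient conditions for every $\alpha$, with no regularity assumption on the growth of the weights. We then do the same for every Sobolev space $W^{s,q}$ with $s\ge0$ and $0<q\le\infty$, and for the embeddings between the approximation spaces themselves. As an application, we determine up to constant factors the smallest uniform error with which such functions can be learned from $m$ point samples, if at least three layers are allowed.
\end{abstract}

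\section{Introduction}

The subject of this paper is the regularity of functions that are well approximated by neural networks with the activation function $\varrho(x)=\max\{0,x\}$. Fix non-decreasing functions $\bl:\N\to\N_{\ge2}\cup\{\infty\}$ and $\bc:\N\to\N\cup\{\infty\}$, and let $\alpha>0$ and $0<p\le\infty$. A function on $Q:=[0,1]^d$ belongs to the space $\A$ if networks with $n$ non-zero weights, all bounded by $\bc(n)$ and arranged in at most $\bl(n)$ layers, approximate it with $L^p$ error $\mathcal O(n^{-\alpha})$. These spaces were introduced in \cite{GVgap}; details are given in Section~\ref{sec:def}.

Let $L:=\sup_n\bl(n)$, and let $\gamma^\ast$ be the order of polynomial growth of $\bc(n)^Ln^{\lfloor L/2\rfloor}$. Grohs and Voigtlaender \cite{GV} proved that $\A$ embeds into $C(Q)$, respectively $C^{0,\beta}(Q)$, if $\alpha$ is larger than
\begin{equation}\label{eq:critical}
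 \frac dp\,\gamma^\ast,\qquad\text{respectively}\qquad\frac{\beta+d/p}{1-\beta}\,\gamma^\ast,
\end{equation}
and that it does not if $\alpha$ is smaller. They left the case of equality open.

We settle this case for arbitrary $\bc$. We also extend the characterization from these two targets to all Sobolev spaces $W^{s,q}(Q)$, again including every critical case. For $q<\infty$ the Lipschitz constant of a network, on which \cite{GV} is based, no longer determines the answer. One also has to control the number of breakpoints along a line and the total variation of the slope. Together, these three quantities suffice.

\subsection{Description of Results}

Unbounded depth gives no regularity at all (Remark~\ref{rem:deep}), so we assume $L<\infty$ and set $\nu:=\lfloor L/2\rfloor$. For $k\in\N_0$ define
\[
 \eps_k:=2^{-\alpha k},\quad N_k:=2^{\nu k},\quad \Lambda_k:=\bc(2^k)^LN_k,\quad
 R_k:=\Lambda_k/\eps_k,\quad K_k:=\min\{N_k,R_k^{1/2}\}.
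\]
We write $\U$ for the unit ball of $\A$, and use the conventions $1/\infty=0$ and $\infty^0=1$.

\subsubsection{Embedding Results}

The first theorem answers the question from \cite{GV}. It also identifies the optimal bound for the modulus of continuity $\omega(f,t):=\sup_{|x-y|\le t}|f(x)-f(y)|$.

\begin{theorem}\label{thm:C}
Let $\bc$ be finite-valued, and set $H_k:=\eps_kR_k^{d/(p+d)}$.
\begin{enumerate}
\item[(a)] Each of the embeddings $\A\hookrightarrow C(Q)$ and $\A\hookrightarrow L^\infty(Q)$ holds if and only if $\sum_kH_k<\infty$.
\item[(b)] In that case,
\[
 \sup_{f\in\U}\omega(f,t)\asymp\Omega(t):=\sum_{k=0}^\infty\min\{\Lambda_kt,H_k\},\qquad 0<t\le1 .
\]
\item[(c)] For $0<\beta\le1$, we have $\A\hookrightarrow C^{0,\beta}(Q)$ if and only if
$(\bc(n)^Ln^\nu)^{\beta+d/p}=\mathcal O(n^{\alpha(1-\beta)})$.
\end{enumerate}
\end{theorem}

Consider the model case $\bc(n)\asymp n^\theta(\ln 2n)^\kappa$, where $\gamma^\ast=\theta L+\nu$. At the critical indices \eqref{eq:critical}, with $p<\infty$ and $\beta<1$ respectively, the theorem gives
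\[
 \A\hookrightarrow C(Q)\iff\kappa L<-1-\frac pd,
 \qquad\quad
 \A\hookrightarrow C^{0,\beta}(Q)\iff\kappa\le0 .
\]
For bounded weights, therefore, the critical H\"older embedding holds and the critical embedding into $C(Q)$ fails.

For a general target with smoothness $s\ge0$ and integrability $0<q\le\infty$, put
\[
 \eta_j:=\frac{s+j/p-j/q}{1+j/p},\qquad \eta:=\max\{0,\eta_1,\eta_d\},\qquad \xi:=\max\{0,s-2\eta\},
\]
and define the sequence $b=(b_k)_{k\ge0}$ by
\begin{equation}\label{eq:b}
 b_k=b_k(s,q):=\eps_k\,R_k^{\eta}\,K_k^{\xi}.
\end{equation}
In the next two theorems $\bc$ is arbitrary and may take the value $\infty$.

\begin{theorem}\label{thm:W}
Let $s\ge0$ and $0<p,q\le\infty$. Then
\[
 \A\hookrightarrow W^{s,q}(Q)\iff b\in\ell^q ,
\]
except in two cases, where the necessary and sufficient condition is instead as follows.
\begin{enumerate}
\item[(i)] If $s=0$ and $q=\infty$, it is $b\in\ell^1$.
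\item[(ii)] If $p=\infty$ and $s=1/q\notin\{0,1\}$, it is $\sum_kb_k^q\log_2(2R_k/K_k^2)<\infty$.
\end{enumerate}
\end{theorem}

If $\bc(n)\asymp n^\theta$ and $q<\infty$, the condition reads
\[
 \alpha>(\alpha+\gamma^\ast)\,\eta+\min\{\nu,(\alpha+\gamma^\ast)/2\}\,\xi .
\]
For instance, $A^{\alpha,2}_{\bl,\bc}\hookrightarrow W^{s,2}(Q)$ then holds exactly for $s<\frac32\cdot\frac{\alpha}{\alpha+\gamma^\ast}$, in every dimension. Interpolation between $L^2$ and the Lipschitz bound misses the factor $\frac32$.

The same sequence governs the Besov spaces. Given $p$ and $q$, call $s>0$ \emph{exceptional} if one of the following holds:
\begin{enumerate}
\item[(E1)] $p<q<\infty$ and $1/q=(1-s)/p$;
\item[(E2)] $q$ lies strictly between $1$ and $p$, and $1/q=(1-s/2)/p+s/2$;
\item[(E3)] $1/q=1/p+s$.
\end{enumerate}
There are at most two such values of $s$.

\begin{theorem}\label{thm:B}
Let $s>0$ and $0<p,q,r\le\infty$. If $\A\hookrightarrow B^s_{q,r}(Q)$, then $b\in\ell^r$. The converse holds whenever $s$ is not exceptional.
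\end{theorem}

At exceptional $s$ we do not obtain a criterion for every $r$. Theorem~\ref{thm:W}, however, does include these values of $s$. Finally, we compare the approximation spaces with each other.

\begin{theorem}\label{thm:A}
Let $\bc$ be finite-valued, $\mu>0$ and $0<p,q\le\infty$. Then $\A\hookrightarrow A^{\mu,q}_{\bl,\bc}$ if and only if $b_k(0,q)=\mathcal O(2^{-\mu k})$.
\end{theorem}

For $\bc(n)\asymp n^\theta$ and $p<q=\infty$, this means $\mu\le(\alpha p-d\gamma^\ast)/(p+d)$. Sufficiency of the strict inequality is \cite[Theorem~3.3]{GV}. Thus that range can be closed, and it cannot be enlarged further.

\subsubsection{Optimal Learning Algorithms}

Suppose that $\A\hookrightarrow C(Q)$. Let $e_m$ be the infimum, over all algorithms that use at most $m$ point values, of the worst-case $L^\infty$ error on $\U$. The algorithms may be adaptive and randomized; in the latter case we take the expected error. For $m\ge2^d$ and $n:=\lfloor m^{1/d}\rfloor-1$, one such algorithm is the piecewise constant interpolant $I_mf(x):=f(\lfloor nx\rfloor/n)$, with rounding in each coordinate. By \cite[Theorem~1.3]{GV}, it has the optimal polynomial order in the model case when $p=\infty$ and $L\ge3$. We show that it is optimal up to a constant factor, for all $p$ and all finite-valued $\bc$.

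\begin{theorem}\label{thm:learn}
Let $L\ge3$, let $\bc$ be finite-valued, and assume $\sum_kH_k<\infty$. Then
\[
 e_m\asymp\sup_{f\in\U}\|f-I_mf\|_{L^\infty}\asymp\Omega(m^{-1/d}),\qquad m\ge2^d .
\]
\end{theorem}

\begin{proof}
The function $\Omega$ is non-decreasing, and $\Omega(\lambda t)\le\lambda\Omega(t)$ for $\lambda\ge1$. Hence the upper bound follows from Theorem~\ref{thm:C}(b).

For the lower bound, divide $Q$ into at least $2m$ congruent cubes of side length $2t\asymp m^{-1/d}$. For the center $y$ of such a cube let
\[
 f_y(x):=\sum_k\Lambda_k\,\varrho\bigl(\min\{t,H_k/\Lambda_k\}-\|x-y\|_{\ell^1}\bigr).
\]
The $k$-th term has $L^p$ norm at most $H_k(2H_k/\Lambda_k)^{d/p}=2^{d/p}\eps_k$. By Lemmas~\ref{lem:super} and~\ref{lem:test}(b) below, $\pm c_0f_y\in\U$ for some $c_0>0$ independent of $m$ and $y$. Moreover, $f_y(y)=\Omega(t)$, and $f_y$ vanishes outside the interior of its cube.

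Run a deterministic algorithm on the zero function. Its sample points miss the interiors of at least half of the cubes. For each of those cubes it returns the same output on $c_0f_y$ and on $-c_0f_y$. Its average error over all the functions $\pm c_0f_y$ is therefore at least $c_0\Omega(t)/2$. Taking expectations gives the same bound for randomized algorithms.
\end{proof}

In the model case with $\alpha>d\gamma^\ast/p$, this yields
\[
 e_m\asymp m^{-\frac{\alpha/d-\gamma^\ast/p}{\alpha+\gamma^\ast}}\,(\ln m)^{\frac{\kappa L\alpha}{\alpha+\gamma^\ast}} .
\]

\subsection{Related Work}

The closest work is \cite{GV}. From it we take the dyadic decomposition, the bound for the supremum of a Lipschitz function, and the spike at a corner of $Q$, amplified by repeating neurons. Lower bounds for sampling by means of hidden bumps appear for these spaces in \cite{GVgap,GLT}.

Gribonval, Kutyniok, Nielsen and Voigtlaender \cite{GKNV} studied networks with unrestricted weights. They proved necessary conditions for Besov embeddings in all dimensions, and an embedding into $B^s_{q,q}$ with $1/q=s+1/p$ for $d=1$, $p<\infty$ and $s<2$. The exponent $\lfloor L/2\rfloor$ for the number of affine pieces is due to them, and composing sawtooth functions goes back to Telgarsky \cite{Tel}. For $\bc\equiv\infty$, Theorem~\ref{thm:W} gives the full answer in every dimension: the embedding holds exactly when $\alpha>\nu s$ and $s\le1/q-1/p$, where the last inequality must be strict if $p=\infty$ and $s\notin\{0,1\}$. For shallow networks, inverse theorems with prescribed inner weights and coefficient bounds are proved in \cite{LMSX,LMX}, and variation spaces are compared with Besov spaces in \cite{LW}.

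Several of our tools are versions of known facts, which we prove in the form needed here. Savar\'e \cite{Sav} showed that taking the positive part preserves bounded variation of the derivative. The resulting principle, that a deep univariate ReLU network with controlled weights has a derivative of controlled variation, is the ``depth saturation'' of Nakhleh and Nowak \cite{NN}. In case (E2) we adapt the weak-type approach to Gagliardo--Nirenberg inequalities from \cite{CDDD,BSVY}. In case (E3) we use a form of Petrushev's Bernstein inequality for free-knot splines \cite{Pet}.

\subsection{Structure of the Paper}

Section~\ref{sec:def} defines the spaces and collects elementary properties of the sequence \eqref{eq:b}. Section~\ref{sec:proofs} proves the embedding theorems, with the sufficient conditions first and the necessary ones last.

\section{Definition of the function spaces}\label{sec:def}

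We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_q$ for the (quasi)-norm of $L^q(Q)$. Implicit constants may depend on $d,\bl,\bc$ and the fixed exponents, but not on $k$ or on the function considered.

\subsection{Neural networks and their approximation spaces}

A network with $J$ layers computes a function $T_J\circ\varrho\circ T_{J-1}\circ\dots\circ\varrho\circ T_1:\R^d\to\R$, where the $T_j$ are affine maps and $\varrho$ acts on each coordinate. Its weights are the entries of the matrices and bias vectors of the $T_j$. Let $\Sigma_n$ be the set of functions computed by networks with at most $\bl(n)$ layers and at most $n$ non-zero weights, each of modulus at most $\bc(n)$. As in \cite{GVgap,GV}, set
\[
 \Gamma(f):=\max\Big\{\|f\|_p,\ \sup_{n\in\N}n^\alpha\inf_{F\in\Sigma_n}\|f-F\|_p\Big\},\qquad
 \|f\|_{\A}:=\inf\{\lambda>0:\Gamma(f/\lambda)\le1\},
\]
and let $\A$ be the space on which this quasi-norm is finite. By \cite[Lemma~2.1]{GV},
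\begin{equation}\label{eq:gamma}
 \U=\{f:\Gamma(f)\le1\}\qquad\text{and}\qquad\|f\|_{\A}\le\max\{1,\Gamma(f)\}.
\end{equation}
An embedding $\A\hookrightarrow Y$ means that $\U$ is a bounded subset of $Y$, where functions that agree almost everywhere are identified.

\subsection{Besov and Sobolev spaces}

Let $\Delta_z^Mf(x):=\sum_{j=0}^M(-1)^{M-j}\binom Mjf(x+jz)$ if $x,x+Mz\in Q$, and $\Delta^M_zf(x):=0$ otherwise. For $s>0$ fix an integer $M\ge2$ with $M>s$. The Besov space $B^s_{q,r}(Q)$ is given by
\[
 \|f\|_{B^s_{q,r}}:=\|f\|_q+\big\|\,|z|^{-s}\|\Delta_z^Mf\|_q\big\|_{L^r(\R^d,\,|z|^{-d}dz)} .
\]
We write $[f]_{s,q,r}$ for the second term with $M$ replaced by $2$. Since $\|\Delta^M_zf\|_q\lesssim\|\Delta^2_zf\|_q$, upper bounds need only be proved for $\|f\|_q+[f]_{s,q,r}$.

The space $W^{s,q}(Q)$ is $L^q(Q)$ if $s=0$, the classical Sobolev space if $s\in\N$ and $q\ge1$, and the Sobolev--Slobodeckij space $B^s_{q,q}(Q)$ in all other cases. We use the following classical embeddings (see \cite{Tri}, and \cite{DS} for extension from $Q$ to $\R^d$):
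\begin{equation}\label{eq:classical}
 \begin{gathered}
 B^1_{q,q}\hookrightarrow W^{1,q}\quad(1\le q\le2),\qquad
 B^1_{q,1}\hookrightarrow W^{1,q}\quad(1\le q<\infty),\\
 W^{s,q}\hookrightarrow B^s_{q,\infty}\quad(s\in\N,\ 1\le q\le\infty).
 \end{gathered}
\end{equation}

\subsection{Quantities governing the embeddings}

Call a positive sequence $(x_k)$ \emph{lacunary} if $x_{k+1}\ge\lambda x_k$ for all $k$ and some $\lambda>1$. Products, positive powers, minima and maxima of lacunary sequences are lacunary. As $\bc$ is non-decreasing, we have $\Lambda_{k+1}\ge2\Lambda_k$ and $N_{k+1}\ge2N_k$, and the sequences $R_k$, $K_k$ and $R_k/K_k=\max\{R_k/N_k,R_k^{1/2}\}$ are lacunary. Put
\[
 a:=\frac1{1+1/p},\qquad h_k:=R_k^{-1/(1+d/p)}\le1 .
\]
If $\Lambda_k<\infty$, then $H_k=\Lambda_kh_k=\eps_kh_k^{-d/p}$.

The identity $\eta_j-s=\frac j{1+j/p}\big(\frac{1-s}p-\frac1q\big)$ shows that either $\eta_d\ge\eta_1\ge s$ or $\eta_d\le\eta_1\le s$. This leads to four regimes, and we attach a length $t_k$ to each of them:
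\[
\begin{array}{c|c|c|c|c}
 \text{regime}&\text{condition}&\eta&\xi&t_k\\ \hline
 \mathrm{I}&\eta_1\ge s&\eta_d&0&h_k\\
 \mathrm{II}&s/2\le\eta_1\le s&\eta_1&0&R_k^{-a}\\
 \mathrm{III}&0\le\eta_1\le s/2&\eta_1&s-2\eta_1&K_k^{-1}(K_k^2/R_k)^a\\
 \mathrm{IV}&\eta_1\le0&0&s&K_k^{-1}
\end{array}
\]
The extremal networks will be a spike in regime I, a single ridge in II, a packet of ridges in III, and ridges filling a fixed portion of the cube in IV. In each case $t_k$ is the width of one spike or ridge.

Call $(s,q)$ \emph{admissible} if $0<s<1+1/q$ and, in addition, $s<2$ or $\sup_kN_k/K_k<\infty$. Admissibility is preserved under small changes of $(s,1/q)$.

\begin{lemma}\label{lem:regimes}
\begin{enumerate}
\item[(a)] In each regime $(1/t_k)$ is lacunary. If $(s,q)$ and $(s',q)$ both lie in that regime and $t_k>0$, then $b_k(s',q)=b_k(s,q)\,t_k^{s-s'}$.
\item[(b)] If $0<s<1+1/q$ is not exceptional, then one regime contains $(s',q)$ for all $s'$ near $s$.
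\item[(c)] If $s>0$ and $b$ is bounded, then $(s,q)$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is read off from the table, using $\partial_s\eta_1=a$ and $\partial_s\eta_d=1/(1+d/p)$. In regime III note that $1/t_k=(R_k/K_k)^aK_k^{1-a}$ with $0<a\le1$.

(b) The inequality $s<1+1/q$ is equivalent to $\eta_1<1$. Hence $\eta_1=s$ implies (E1) or $p=q=\infty$, and in the latter case $\eta_1=s$ holds for all $s$. Likewise $\eta_1=s/2$ implies (E2) or $p=q=1$, and in the latter case $\eta_1=s/2$ holds for all $s$. Finally, $\eta_1=0$ is (E3).

(c) If $s\ge1+1/q$, then $\eta\ge1$ and $b_k\ge\Lambda_k\to\infty$. If $s\ge2$ and $K_k\ne N_k$, then $b_k=\eps_kR_k^{\max\{\eta,s/2\}}\ge\Lambda_k$, which is possible for only finitely many $k$.
\end{proof}

\section{Sharp embeddings for neural network approximation spaces}\label{sec:proofs}

In the first two subsections $\Lambda_k=\infty$ is allowed unless the theorem in question excludes it. Estimates with an infinite right-hand side are then void.

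\subsection{Sufficient Conditions for Embedding into $C(Q)$ and $C^{0,\beta}(Q)$}

For a continuous piecewise affine function $\phi:\R\to\R$, let $\Pc(\phi)$ be its number of affine pieces, with $\Pc(\phi):=0$ if $\phi$ is constant. Let $\Vr(\phi):=\|\phi'\|_{L^\infty}+|\phi''|(\R)$, where $|\phi''|$ is the measure formed by the absolute jumps of $\phi'$. The following lemma is all that our upper bounds use about networks.

\begin{lemma}\label{lem:lines}
Let $F\in\Sigma_{2^k}$, let $x,v\in\R^d$ with $|v|=1$, and put $\phi(y):=F(x+yv)$. Then $\Pc(\phi)\lesssim N_k$ and $\Vr(\phi)\lesssim\Lambda_k$. Consequently $\Lip(F)\lesssim\Lambda_k$, and for all $z\in\R^d\setminus\{0\}$,
\begin{equation}\label{eq:three}
 \|\Delta_z^2F\|_\infty\lesssim\Lambda_k|z|,\qquad
 \|\Delta_z^2F\|_1\lesssim\Lambda_k|z|^2,\qquad
 \vol\{\Delta_z^2F\ne0\}\lesssim N_k|z| .
\end{equation}
\end{lemma}

\begin{proof}
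Both $\Pc$ and $\Vr$ are subadditive and unchanged by adding constants. Also $\Pc(\lambda\psi)\le\Pc(\psi)$, $\Vr(\lambda\psi)=|\lambda|\Vr(\psi)$ and $\Pc(\varrho\circ\psi)\le2\Pc(\psi)$.

We claim that $\Vr(\varrho\circ\psi)\le3\Vr(\psi)$. Every zero of $\varrho\circ\psi$ is a minimum. So $(\varrho\circ\psi)'$ can jump downwards only where $\psi>0$, and there its jumps are those of $\psi'$. The signed sum of all its jumps is at most $2\|\psi'\|_{L^\infty}$. Hence $|(\varrho\circ\psi)''|(\R)\le2|\psi''|(\R)+2\|\psi'\|_{L^\infty}$, and the claim follows.

Let $F$ be computed with $J\le L$ layers, and let $\Pi$ be the number of paths from an input to the output along non-zero matrix entries. Along the line, each input satisfies $\Pc,\Vr\le1$. Induction over the layers gives $\Pc(\phi)\le2^J\Pi$ and $\Vr(\phi)\le(3\bc(2^k))^J\Pi$. A path is determined by its input and by its edges in the layers $J-1,J-3,\dots$, and there are $\lfloor J/2\rfloor$ such layers. Thus $\Pi\le dN_k$.

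Finally, for $t>0$,
\begin{equation}\label{eq:peano}
 |\phi(y+2t)-2\phi(y+t)+\phi(y)|\le t\,|\phi''|\bigl((y,y+2t)\bigr).
\end{equation}
The right-hand side is at most $t\Vr(\phi)$, has integral at most $2t^2\Vr(\phi)$, and vanishes outside a set of measure $2t\Pc(\phi)$. Taking $t=|z|$ and integrating over the lines parallel to $z$ that meet $Q$ gives \eqref{eq:three}.
\end{proof}

Until the end of Section~\ref{sub:sobolev}, fix $f\in\U$. Choose $F_k\in\Sigma_{2^k}$ with $\|f-F_k\|_p\le2\eps_k$, and put $F_{-1}:=0$ and $g_k:=F_k-F_{k-1}$. Then $\|g_k\|_p\lesssim\eps_k$, and $f=\sum_{k\ge0}g_k$ in $L^p$ and almost everywhere. All conclusions of Lemma~\ref{lem:lines} hold for $g_k$.

By \cite[Lemma~3.1]{GV}, every Lipschitz function $g$ on $Q$ satisfies $\|g\|_\infty\lesssim T^{-d/p}\|g\|_p+T\Lip(g)$ for $0<T\le1$. Taking $T=h_k$ gives the first of the bounds
\begin{equation}\label{eq:Lq}
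 \|g_k\|_\infty\lesssim H_k,\qquad\|g_k\|_q\lesssim b_k(0,q).
\end{equation}
(For $p=\infty$ it is trivial.) The second is clear for $q\le p$, where $b_k(0,q)=\eps_k$. For $q>p$ it follows from H\"older's inequality, since then $b_k(0,q)=\eps_k^{p/q}H_k^{1-p/q}$.

\begin{proof}[Proof of sufficiency in Theorems~\ref{thm:C} and~\ref{thm:A}]
If $\sum_kH_k<\infty$, then $\sum_kg_k$ converges uniformly, $\|f\|_\infty\lesssim\sum_kH_k$, and
$\omega(f,t)\le\sum_k\omega(g_k,t)\lesssim\Omega(t)$. This gives one direction of (a) and of (b).

By monotonicity of $\bc$, the condition in (c) may be tested on $n=2^k$. It is then equivalent to
\begin{equation}\label{eq:hoelder}
 H_k\lesssim h_k^\beta .
\end{equation}
This forces $\beta<1$, since $\Lambda_k\to\infty$. As $(1/h_k)$ is lacunary, \eqref{eq:hoelder} implies $\sum_kH_k<\infty$ and $\Omega(t)\lesssim\sum_k\min\{th_k^{\beta-1},h_k^\beta\}\lesssim t^\beta$.

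Under the condition of Theorem~\ref{thm:A}, \eqref{eq:Lq} gives $\|f-F_k\|_q\lesssim2^{-\mu k}$ for all $k\ge-1$. Since the sets $\Sigma_n$ increase, \eqref{eq:gamma} shows $\|f\|_{A^{\mu,q}_{\bl,\bc}}\lesssim1$.
\end{proof}

\subsection{Sufficient Conditions for Embedding into $B^s_{q,r}(Q)$ and $W^{s,q}(Q)$}\label{sub:sobolev}

We first estimate a single term $g_k$ at a single increment $z$.

\begin{lemma}\label{lem:nik}
If $(s,q)$ is admissible, then $\|\Delta_z^2g_k\|_q\lesssim b_k(s,q)\,|z|^s$ for all $k$ and all $z\ne0$.
\end{lemma}

\begin{proof}
Drop the index $k$, and write $u:=\Delta_z^2g_k$ and $t:=|z|$. We have $\|u\|_p\lesssim\eps$. We first show that
\begin{equation}\label{eq:withN}
 \|u\|_q\lesssim\eps R^\eta N^\xi t^s .
\end{equation}

\emph{Case 1 ($\eta_1>s$):} Here $p<q$ and $s<1-p/q$. By \eqref{eq:three} and \eqref{eq:Lq}, $\|u\|_\infty\lesssim\min\{\Lambda t,H\}$. Thus
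\[
 \|u\|_q\le\|u\|_p^{p/q}\|u\|_\infty^{1-p/q}\lesssim\eps^{p/q}(\Lambda t)^sH^{1-p/q-s}=\eps R^{\eta_d}t^s .
\]

\emph{Case 2 ($0<\eta_1\le s$):} Here $\eta=\eta_1\in(0,1)$. By \eqref{eq:three} and H\"older's inequality,
\[
 \|u\|_{q_1}\lesssim\Lambda\,t^{1+1/q_1}N^{\max\{0,1/q_1-1\}}\qquad(0<q_1\le\infty).
\]
Choose $1/q_1:=s/\eta-1$. Then $1/q=(1-\eta)/p+\eta/q_1$, and $\|u\|_q\le\|u\|_p^{1-\eta}\|u\|_{q_1}^\eta$ gives \eqref{eq:withN}.

\emph{Case 3 ($\eta_1\le0$):} Here $1/q-1/p\ge s$, so $\|u\|_q\lesssim\eps\min\{1,Nt\}^{1/q-1/p}\le\eps(Nt)^s$.

By admissibility, \eqref{eq:withN} proves the lemma unless $\xi>0$, $s<2$ and $K=R^{1/2}$. In that situation $\eta_1<s/2$, which means $1/q>1/q_2:=(1-s/2)/p+s/2$. Therefore
\[
 \|u\|_q\le\|u\|_{q_2}\le\|u\|_p^{1-s/2}\|u\|_1^{s/2}\lesssim\eps R^{s/2}t^s=\eps R^\eta K^\xi t^s .\qedhere
\]
\end{proof}

At an exceptional $s$, many scales $|z|$ can contribute equally to this bound, and integrating it would lose a logarithm. The next lemma removes the loss in all cases but one. Put $\chi_k:=\log_2(2R_k/K_k^2)\ge1$. Let $\hat b_k:=b_k\chi_k^{s}$ if $p=\infty$ and $s=1/q$, and $\hat b_k:=b_k$ otherwise.

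\begin{lemma}\label{lem:exc}
If $(s,q)$ is admissible and $s$ is exceptional, then $[g_k]_{s,q,q}\lesssim\hat b_k$.
\end{lemma}

\begin{proof}
Note that $q<\infty$. Let $\phi$ be the restriction of $g_k$ to a line, parametrized by arc length, and let the interval $I$ correspond to the part of the line in $Q$. Put $E:=\|\phi\|_{L^p(I)}$, $X:=\{(y,t):t>0,\ [y,y+2t]\subset I\}$ and
\[
 [\phi]^q:=\iint_X|\Delta_t^2\phi(y)|^q\,t^{-sq-1}\,dy\,dt .
\]
In Steps 1--3 we prove
\begin{equation}\label{eq:oneD}
 [\phi]\lesssim E^{1-\eta}\Lambda_k^\eta\ \text{ in cases (E1), (E2)},\qquad
 [\phi]\lesssim EN_k^s\ \text{ in case (E3) with }p<\infty .
\end{equation}
Here $\eta=s$, $s/2$ and $0$, respectively, and in each case $q(1-\eta)\le p$.

\medskip\noindent\textbf{Step 1 (E1):}
We have $0<s<1$ and $|\Delta^2_t\phi(y)|\lesssim\sum_{j=0}^2\min\{\Lambda_kt,|\phi(y+jt)|\}$. Since $q(1-s)=p$,
\[
 [\phi]^q\lesssim\int_I\int_0^\infty\min\{\Lambda_kt,|\phi(y)|\}^q\,t^{-sq-1}\,dt\,dy\lesssim\Lambda_k^{sq}E^{p}.
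\]

\medskip\noindent\textbf{Step 2 (E2):}
Let $\tau:=(1+p)/(1-p)$, with $\tau:=-1$ if $p=\infty$. Then $\tau>1$ or $\tau\le-1$, and $sq=q(1+\tau)-(\tau-1)$. On $X$ consider
\[
 d\mathfrak m:=t^{\tau-2}\,dy\,dt,\qquad u(y,t):=t^{-1-\tau}|\Delta_t^2\phi(y)|,
\]
so that $[\phi]=\|u\|_{L^q(\mathfrak m)}$. If $p=\infty$, then $u\le4E$. If $p<\infty$, then $\tau-1=p(1+\tau)$, and for $\lambda>0$,
\[
 \mathfrak m\{u>\lambda\}\le3\int_I\int_{\{t:\,t^{1+\tau}<4|\phi(y)|/\lambda\}}t^{\tau-2}\,dt\,dy\lesssim(E/\lambda)^p .
\]

We claim that also $\mathfrak m\{u>\lambda\}\lesssim\Lambda_k/\lambda$. By \eqref{eq:peano}, $u(y,t)>\lambda$ implies that $J=(y,y+2t)$ satisfies $|\phi''|(J)>\lambda t^\tau$. Sort these intervals into dyadic classes by length. The lengths are bounded above, and if $\tau<0$ they are also bounded away from zero. Run through the classes from long to short if $\tau>1$, and from short to long if $\tau<0$. In each class select a maximal family of intervals disjoint from each other and from those selected before. This gives disjoint intervals $J_i$ of lengths $2t_i$. Every $J$ as above meets some $J_i$ with $t\le2t_i$ if $\tau>1$, and with $t\ge t_i/2$ if $\tau<0$. For fixed $i$, the corresponding pairs $(y,t)$ have $\mathfrak m$-measure at most
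\[
 \int_0^{2t_i}6t_i\,t^{\tau-2}\,dt\lesssim t_i^\tau,
 \qquad\text{respectively}\qquad
 \int_{t_i/2}^\infty6t^{\tau-1}\,dt\lesssim t_i^\tau .
\]
The claim follows from $\sum_it_i^\tau\le\lambda^{-1}\sum_i|\phi''|(J_i)\lesssim\Lambda_k/\lambda$.

As $q$ lies strictly between $1$ and $p$, integrating the smaller of the two bounds against $\lambda^{q-1}d\lambda$ yields $\|u\|_{L^q(\mathfrak m)}\lesssim E^{1-s/2}\Lambda_k^{s/2}$.

\medskip\noindent\textbf{Step 3 (E3, $p<\infty$):}
Here $sq=1-q/p\in(0,1)$. Partition $I$ into $\mathcal O(N_k)$ intervals $J$ on which $\phi$ is affine, and let $\phi_J:=\phi\mathbf 1_J$. The function $\Delta_t^2\phi_J$ is bounded by $4\sup_J|\phi|\lesssim|J|^{-1/p}\|\phi\|_{L^p(J)}$. It vanishes outside a set of measure $\min\{4t,3|J|\}$. Hence
\[
 [\phi_J]^q\lesssim|J|^{-q/p}\|\phi\|_{L^p(J)}^q\,|J|^{1-sq}=\|\phi\|_{L^p(J)}^q .
\]
At each point at most three of the $\Delta_t^2\phi_J$ are non-zero. So $[\phi]^q\lesssim\sum_J\|\phi\|^q_{L^p(J)}\lesssim N_k^{sq}E^q$ by H\"older's inequality.

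\medskip\noindent\textbf{Step 4:}
In polar coordinates, $[g_k]_{s,q,q}^q$ is the integral of $[\phi]^q$ over all directions and over all lines of that direction which meet $Q$. For a fixed direction these lines form a set of bounded measure, on which $E$ has $L^p$ norm $\|g_k\|_p$. Since $q(1-\eta)\le p$, H\"older's inequality shows that \eqref{eq:oneD} remains true with $[g_k]_{s,q,q}$ in place of $[\phi]$ and $\eps_k$ in place of $E$. This proves the lemma for (E1), for (E2), and for (E3) when $p<\infty$ and $K_k=N_k$.

It remains to treat (E3) when $p=\infty$ or $K_k=R_k^{1/2}$, and we may assume $R_k<\infty$. For small $\delta>0$, the pair $(s+\delta,q)$ lies in regime III and $(s-\delta,q)$ in regime IV, while $(s,q)$ lies in both. Let $t_k'\le t_k''$ be the lengths for these two regimes. Lemmas~\ref{lem:nik} and~\ref{lem:regimes}(a) give
\[
 |z|^{-s}\|\Delta^2_zg_k\|_q\lesssim b_k\min\{(|z|/t_k')^\delta,\ 1,\ (t_k''/|z|)^\delta\}.
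\]
As $t_k''/t_k'=(R_k/K_k^2)^a$, integration yields $[g_k]^q_{s,q,q}\lesssim b_k^q\chi_k$. This is the assertion if $p=\infty$. It is also the assertion if $K_k=R_k^{1/2}$, since then $\chi_k=1$.
\end{proof}

To sum over $k$ when $q>1$, we use a standard almost orthogonality argument.

\begin{lemma}\label{lem:sum}
Let $1\le q<\infty$ and $\lambda>1$. Suppose that functions $u_k$ on a measure space satisfy $\|u_ku_l\|_{L^{q/2}}\lesssim\lambda^{-|k-l|}x_kx_l$ for all $k,l$, where $x_k\ge0$. Then $\big\|\sum_k|u_k|\big\|_{L^q}\lesssim\|x\|_{\ell^q}$.
\end{lemma}

\begin{proof}
We may assume that only finitely many $u_k$ are non-zero. If $k$ maximizes $|u_k|$ at a point, then $|u_l|\le|u_ku_l|^{1/2}$ at that point for all $l$. Thus
$\sum_l|u_l|\le\sum_{j\in\Z}\big(\sum_k|u_ku_{k+j}|^{q/2}\big)^{1/q}$.
The $j$-th term has $L^q$ norm $\lesssim\lambda^{-|j|/2}\big(\sum_k(x_kx_{k+j})^{q/2}\big)^{1/q}\le\lambda^{-|j|/2}\|x\|_{\ell^q}$.
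\end{proof}

\begin{proof}[Proof of sufficiency in Theorems~\ref{thm:W} and~\ref{thm:B}]
Each of the stated conditions implies that $b$ is bounded. If $s>0$, then $(s,q)$ is admissible by Lemma~\ref{lem:regimes}(c). In that case also $\|f\|_q\lesssim1$ by \eqref{eq:Lq}, because $b_k(0,q)$ equals $\eps_k$ for $q\le p$ and is at most $b_k(s,q)h_k^s$ for $q>p$. Below, $\delta>0$ is sufficiently small.

\medskip\noindent\textbf{Step 1 (Besov spaces, $s$ not exceptional):}
Apply Lemma~\ref{lem:nik} with $s\pm\delta$. By Lemma~\ref{lem:regimes}(a),(b),
\begin{equation}\label{eq:peak}
 |z|^{-s}\|\Delta_z^2g_k\|_q\lesssim b_k\min\{|z|/t_k,\ t_k/|z|\}^\delta .
\end{equation}
(If $\Lambda_k=\infty$, then $b_k<\infty$ forces regime IV, so that $t_k>0$.) Let $\tau:=\min\{1,q,r\}$. For $j\in\Z$, let $x_j$ be the supremum of $|z|^{-s}\|\Delta_z^2f\|_q$ over $2^{-j}\le|z|<2^{1-j}$. Then
\[
 x_j^\tau\lesssim\sum_k2^{-\delta\tau|j+\log_2t_k|}\,b_k^\tau .
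\]
By lacunarity this matrix has bounded row and column sums, so it is bounded on $\ell^{r/\tau}$. Thus $[f]_{s,q,r}\lesssim\|x\|_{\ell^r}\lesssim\|b\|_{\ell^r}$.

\medskip\noindent\textbf{Step 2 ($B^s_{q,q}$, $s$ exceptional):}
We show that $[f]_{s,q,q}\lesssim\|\hat b\|_{\ell^q}$. For $q\le1$ this follows from Lemma~\ref{lem:exc} and the subadditivity of $[\,\cdot\,]_{s,q,q}^q$. For $q>1$ put
\[
 s_\pm:=(1\pm\delta)s,\qquad\frac1{q_\pm}:=\frac1p+(1\pm\delta)\Big(\frac1q-\frac1p\Big).
\]
These pairs are admissible, and exceptional of the same type as $(s,q)$. With $Y_k:=\hat b_k/\eps_k$ we have $\hat b_k(s_\pm,q_\pm)=\hat b_kY_k^{\pm\delta}$, because $\eta$ and $\xi$ are homogeneous in $(s,1/q-1/p)$.

Let $k\le l$. From $R_k/K_k^2=\max\{1,R_k/N_k^2\}$ we get $\chi_k\le(1+2\nu(l-k))\chi_l$. Since $R_k^\eta K_k^\xi$ is lacunary, it follows that $Y_k/Y_l\lesssim\lambda^{k-l}$ for some $\lambda>1$. Consider $u_k(x,z):=|z|^{-s}\Delta_z^2g_k(x)$, with the measure $|z|^{-d}dx\,dz$. H\"older's inequality and Lemma~\ref{lem:exc} give
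\[
 \|u_ku_l\|_{L^{q/2}}\le[g_k]_{s_+,q_+,q_+}\,[g_l]_{s_-,q_-,q_-}\lesssim\hat b_k\hat b_l\,(Y_k/Y_l)^\delta ,
\]
and Lemma~\ref{lem:sum} applies.

\medskip\noindent\textbf{Step 3 ($s=0$):}
The case $q\le p$ is trivial, and the cases $q\le1$ and $q=\infty$ follow by summing \eqref{eq:Lq}. Otherwise put $1/q_\pm:=1/q\mp\delta$. Then $\|g_k\|_{q_\pm}\lesssim b_kR_k^{\pm\delta'}$ for some $\delta'>0$. Hence $\|g_kg_l\|_{q/2}\lesssim b_kb_l(R_k/R_l)^{\delta'}$ for $k\le l$, and Lemma~\ref{lem:sum} applies.

\medskip\noindent\textbf{Step 4 ($s\in\N$, $q\ge1$):}
Admissibility forces $s=1$ and $q<\infty$. If $q\le2$ and $(p,q)\ne(\infty,1)$, then $\hat b=b$, and the claim follows from Steps 1 and 2 and \eqref{eq:classical}.

If $q>2$, then $s=1$ is not exceptional, we are in regime II, and $b_k=\eps_kR_k^{1-a/q}$. By \eqref{eq:classical} and \eqref{eq:peak}, $\|\nabla g_k\|_q\lesssim\|g_k\|_{B^1_{q,1}}\lesssim b_k$. This bound does not use summability of $b$, so it holds for every $q\in(2,\infty)$. The argument of Step 3, applied to $|\nabla g_k|$, gives the claim.

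If $(p,q)=(\infty,1)$, then $b_k=\eps_kK_k$. Whenever $K_k=R_k^{1/2}$, we have $b_k=\Lambda_k/K_k\ge1$. So $b\in\ell^1$ implies $K_k=N_k$ for large $k$. On a line, $g_k$ has $\mathcal O(N_k)$ affine pieces, and inside $Q$ it is $\mathcal O(\eps_k)$. Thus $\|\nabla g_k\|_1\lesssim\eps_kN_k$, which is summable.
\end{proof}

\subsection{Necessary Conditions}

At a critical index no single network need be a counterexample, so we superpose networks of all sizes. In the next two lemmas $\bc$ is finite-valued. Let $\T_k$ be the set of functions computed by networks with exactly $L$ layers, no bias in the last layer, and at most $C_02^k$ non-zero weights, each bounded by $\bc(2^k)$. Here $C_0=C_0(d,L)\ge1$ is a sufficiently large constant. Note that $\lambda\T_k\subset\T_k$ for $|\lambda|\le1$.

\begin{lemma}\label{lem:super}
If $G_k\in\T_k$ and $\|G_k\|_p\lesssim\eps_k$ for all $k$, then $\|\sum_kG_k\|_{\A}\lesssim1$.
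\end{lemma}

\begin{proof}
The series converges in $L^p$ to some $G$ with $\|G\|_p\lesssim1$. Choose $n_0\ge2C_0$ with $\bl(n_0)=L$. For $n\ge n_0$, let $j$ be maximal with $2C_02^j\le n$. Placing the networks side by side shows that $\sum_{k\le j}G_k\in\Sigma_n$. The distance of this sum from $G$ is $\mathcal O(\eps_j)=\mathcal O(n^{-\alpha})$. For $n<n_0$ approximate $G$ by zero. Now apply \eqref{eq:gamma}.
\end{proof}

For even $P\in\N$ and $0<h\le w/2$, define a sawtooth and a trapezoidal wave on $\R$ by
\[
 Z_{P,w}(y):=\operatorname{dist}(y,2w\Z)\,\mathbf 1_{[0,Pw]}(y),\qquad
 S_{P,w,h}:=\min\{h,\varrho(Z_{P,w}-w/2)\}.
\]
Let also $\zeta_h(x):=\varrho(h-x_1-\dots-x_d)$, so that $\|\zeta_h\|_p\le h^{1+d/p}$.

\begin{lemma}\label{lem:test}
The following functions of $x$ belong to $\T_k$:
\begin{enumerate}
\item[(a)] $\Lambda_k\zeta_h(x)$, for $0<h\le1$;
\item[(b)] $\Lambda_k\varrho(h-\|x-y\|_{\ell^1})$, for $0<h\le1$ and $y\in Q$, provided that $L\ge3$;
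\item[(c)] $P^{-1}\Lambda_kS_{P,w,h}(x_1-y)$, for $P=(2m)^\nu$ with $m\in\{1,\dots,2^k\}$, and $0\le y\le1-Pw$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C:=\bc(2^k)$ and $i\in\N$. A \emph{block of length $J$} is a sum $\psi$ of at most $J$ terms $\pm\varrho(\langle v,\cdot\rangle+v_0)$, where $v_0$ and the entries of $v$ lie in $[-1,1]$. Two layers with $\mathcal O(Ji)$ weights bounded by $C$ map $(\lambda x,\lambda)$ to $C^2i\cdot(\lambda\psi(x),\lambda)$ for every $\lambda>0$. Indeed, let the first layer contain $i$ copies of $\varrho(C\lambda)$ and of each neuron $\varrho(C\langle v,\lambda x\rangle+Cv_0\lambda)$, and let the second add them with weights $\pm C$.

Chain $\nu$ such pairs of layers, supplying the initial value $\lambda=1$ through the biases of the first layer. Discard the constant coordinate at the end. If $L$ is odd, append a layer that multiplies by $C$. If $Ji\lesssim2^k$, we obtain
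\[
 C^Li^\nu\,\psi_\nu\circ\dots\circ\psi_2\circ\varrho\circ\psi_1\in\T_k,
\]
provided that $\psi_2,\dots,\psi_\nu\ge0$, and that $\psi_1\ge0$ or $L\ge3$.

For (a) and (b), take $i=2^k$ and $\psi_2=\dots=\psi_\nu=\varrho$. Let $\psi_1=\zeta_h$ in (a), and $\psi_1(x)=\varrho(h)-\sum_j[\varrho(x_j-y_j)+\varrho(y_j-x_j)]$ in (b).

For (c), take $\psi_j=Z_{2m,(2m)^{\nu-j}w}$ for $j<\nu$ and $\psi_\nu=S_{2m,w,h}$, and evaluate $\psi_1$ at $x_1-y$. These are non-negative blocks of length $4m$, since all breakpoints lie in $[0,1]$. Their composition is $S_{P,w,h}(x_1-y)$, because $Z_{2m,w'}\circ Z_{P',2mw'}=Z_{2mP',w'}$ for even $P'$. With $i=\lceil2^k/m\rceil$ we have $4mi\le8\cdot2^k$ and $C^Li^\nu\ge\Lambda_k/P$.
\end{proof}

\begin{proof}[Proof of necessity in Theorems~\ref{thm:C}--\ref{thm:A}]
We may assume that $\bc$ is finite-valued. Otherwise replace it by $\min\{\bc(n),2^{2^n}\}$, which shrinks the unit ball. The new $b_k$ agree with the old ones for large $k$ if $\eta=0$, and tend to infinity if $\eta>0$. The new terms in Theorem~\ref{thm:W}(ii) also tend to infinity. So a condition that fails for $\bc$ still fails after the replacement.

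\medskip\noindent\textbf{Step 1 (Theorem~\ref{thm:C} and the case $s=0$):}
By Lemmas~\ref{lem:super} and~\ref{lem:test}(a), the function $f:=\sum_k\Lambda_k\zeta_{h_k}$ belongs to $\A$. Its terms are continuous, non-negative and maximal at the origin, so $\|f\|_\infty=\sum_kH_k$. If this sum is finite, then $f(0)-f(t,0,\dots,0)=\Omega(t)$. This proves (a) and (b). An embedding into $C^{0,\beta}(Q)$ therefore implies $H_k\le\Omega(h_k)\lesssim h_k^\beta$, which is \eqref{eq:hoelder}.

Let $p<q<\infty$. The sets $\{x\in Q:h_k/4\le\sum_jx_j\le h_k/2\}$ have volume $\asymp h_k^d$ and bounded overlap, and $f\ge H_k/2$ on the $k$-th of them. Hence $\|f\|_q^q\gtrsim\sum_kH_k^qh_k^d=\sum_kb_k(0,q)^q$. For $q=\infty$ we have $b_k(0,q)=H_k$, and for $q\le p$ there is nothing to prove.

\medskip\noindent\textbf{Step 2 (waves):}
Given $K\in[1,N_k]$, $t\in(0,1/K]$ and $\vartheta\in(0,1]$, put
\[
 P:=(2\lceil K^{1/\nu}\rceil)^\nu\in[K,4^\nu K],\qquad w:=\frac t{2\cdot4^\nu},\qquad h:=\frac{\vartheta w}{8M}.
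\]
We call $G(x):=P^{-1}\Lambda_kS_{P,w,h}(x_1)$ the wave with parameters $(K,t,\vartheta)$. It lies in $\T_k$, is supported in the slab $0\le x_1\le Kt/2$, and has height $\|G\|_\infty\asymp\vartheta\Lambda_kt/K$. Let
\[
 D:=\{z:2h\le z_1\le w/(2M),\ 0\le z_j\le z_1\text{ for }j\ge2\}.
\]
Suppose that $z\in D$ and $x_1+Mz_1\in2iw+w/2+[z_1/2,z_1]$ for an integer $0\le i<P/2$. Then $S_{P,w,h}(x_1+Mz_1)=h$. The points $x_1,\dots,x_1+(M-1)z_1$ lie in $[2iw,2iw+w/2]$, where $S_{P,w,h}$ vanishes. Letting $x_2,\dots,x_d$ range over $[0,1/2]$, we get
\begin{equation}\label{eq:wave}
 \vol\{x:\Delta_z^MG(x)=\|G\|_\infty\}\gtrsim K|z|\qquad(z\in D).
\end{equation}

\medskip\noindent\textbf{Step 3 (extremal networks):}
In each regime we construct $G_k\in\T_k$ and a set $D_k\subset\{|z|\asymp t_k\}$ of volume $\asymp t_k^d$ such that
\begin{equation}\label{eq:extremal}
 \|G_k\|_p\lesssim\eps_k,\qquad|z|^{-s}\|\Delta_z^MG_k\|_q\gtrsim b_k\quad(z\in D_k).
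\end{equation}

\emph{Regime I:} Let $h:=h_k/(4M)$, $G_k:=\Lambda_k\zeta_h$ and $D_k:=\{z:h\le z_1\le2h,\ 0\le z_j\le z_1\}$. For $z\in D_k$ and $x\in Q$ with $\sum_jx_j\le h/2$, we have $|\Delta^M_zG_k(x)|=G_k(x)\gtrsim H_k$. Since $H_kh_k^{d/q-s}=b_k$, this gives \eqref{eq:extremal}.

\emph{Regimes II--IV:} Let $K:=1$ in regime II, and $K:=K_k$ in III and IV. Let $G_k$ be the wave with parameters $(K,t_k,1)$, multiplied in regime IV by $K_k^2/R_k\le1$. Let $D_k$ be the associated set $D$. The number $V_k:=Kt_k\le1$ equals $(K^2/R_k)^a$ in II and III, and $1$ in IV. In all three regimes $\|G_k\|_\infty\asymp\eps_kV_k^{-1/p}$, and so $\|G_k\|_p\lesssim\eps_k$. By \eqref{eq:wave},
\[
 |z|^{-s}\|\Delta_z^MG_k\|_q\gtrsim\eps_kV_k^{1/q-1/p}t_k^{-s}=\eps_kK^sV_k^{-\eta_1/a}=b_k\qquad(z\in D_k).
\]

\medskip\noindent\textbf{Step 4 (Besov spaces):}
Assume $\A\hookrightarrow B^s_{q,r}(Q)$, and let $G_k\in\T_k$ be any functions with $\|G_k\|_p\lesssim\eps_k$. Put $u_k(x,z):=|z|^{-s}\Delta_z^MG_k(x)$. Let $\|\cdot\|_\ast$ be the $L^q$ norm in $x$ followed by the $L^r(|z|^{-d}dz)$ norm in $z$. By Lemma~\ref{lem:super}, $\|\sum_{k\le n}\pm u_k\|_\ast\lesssim1$ for all $n$ and all signs.

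Let $\tau:=\min\{1,q,r\}$, and choose the signs independently and uniformly at random. Flipping a single sign shows that $\max_{k\le n}|u_k|^\tau\le2\,\mathbb E|\sum_{k\le n}\pm u_k|^\tau$ pointwise. Minkowski's inequality in $L^{r/\tau}(L^{q/\tau})$ and monotone convergence give
\begin{equation}\label{eq:max}
 \big\|\sup_k|u_k|\big\|_\ast\lesssim1 .
\end{equation}
Apply this to the functions of Step 3. The sets $D_k$ have bounded overlap by lacunarity, so \eqref{eq:extremal} yields $b\in\ell^r$. This completes the proof of Theorem~\ref{thm:B}.

Now let $p=\infty$ and $r=q=1/s$. Take instead for $G_k$ the wave with parameters $(K_k,1/K_k,K_k^2/R_k)$, which has height $\asymp\eps_k$. Let $E_k$ be the set of all $(x,z)$ with $\Delta^M_zG_k(x)=\|G_k\|_\infty$. By \eqref{eq:wave},
\[
 \iint_{E_k}|z|^{-1-d}\,dx\,dz\gtrsim K_k\int_{2h}^{w/(2M)}\frac{dz_1}{z_1}=K_k\ln(2R_k/K_k^2).
\]
Since $(\eps_k)$ is geometric, $\sum_k\eps_k^q\mathbf 1_{E_k}\lesssim\sup_k\eps_k^q\mathbf 1_{E_k}\lesssim|z|\sup_k|u_k|^q$. As $b_k^q=\eps_k^qK_k$, the bound \eqref{eq:max} gives the condition in Theorem~\ref{thm:W}(ii).

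\medskip\noindent\textbf{Step 5 ($s\in\N$, $q\ge1$):}
Assume $\A\hookrightarrow W^{s,q}(Q)$. By \eqref{eq:classical} and Step 4, $b$ is bounded. Lemma~\ref{lem:regimes}(c) then gives $s=1$ and $q<\infty$. So $\eta_1=1-a/q\in[0,1)$, and we are in regime II or III. The wave $G_k$ of Step 3 satisfies $|\partial_1G_k|\asymp\Lambda_k/K\ge1$ on a set of volume $\asymp V_k$. Hence
\[
 \|\partial_1G_k\|_q\gtrsim V_k^{1/q}\Lambda_k/K=b_k,\qquad\|\partial_1G_k\|_1\gtrsim V_k .
\]
It is supported in a slab of width $V_k/2\le1/2$, which by Lemma~\ref{lem:test}(c) may be translated freely within $Q$.

Suppose that $\sum_kV_k=\infty$. Split the indices into consecutive groups whose slabs have total width in $[1/2,1]$. Within each group make the slabs disjoint, and let $f_j$ be the sum of the waves in the $j$-th group. Then $\|\partial_1f_j\|_1\gtrsim1$. Khintchine's inequality gives
\[
 \mathbb E\Big\|\sum_{j=1}^n\pm\partial_1f_j\Big\|_1\gtrsim\Big\|\Big(\sum_{j=1}^n|\partial_1f_j|^2\Big)^{1/2}\Big\|_1\ge n^{-1/2}\sum_{j=1}^n\|\partial_1f_j\|_1\gtrsim n^{1/2},
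\]
which contradicts Lemma~\ref{lem:super} and the embedding. Thus $\sum_kV_k<\infty$, and for some $k_0$ all slabs with $k\ge k_0$ can be made disjoint. Then $\sum_{k=k_0}^nb_k^q\lesssim\|\sum_{k=k_0}^n\partial_1G_k\|_q^q\lesssim1$ for all $n$. This completes the proof of Theorem~\ref{thm:W}.

\medskip\noindent\textbf{Step 6 (Theorem~\ref{thm:A}):}
Assume $\A\hookrightarrow A^{\mu,q}_{\bl,\bc}$. Take $G_k$ and some $z\in D_k$ from Step 3 with $M=2$, using regime I if $q>p$ and regime IV if $q\le p$. By Lemma~\ref{lem:super} and the embedding, there is $C_1>0$ such that $G_k/C_1\in U^{\mu,q}_{\bl,\bc}$ for all $k$. For $k\ge j$ we can therefore find $F\in C_1\Sigma_{2^{k-j}}$ with $\|G_k-F\|_q\le2C_12^{-\mu(k-j)}$.

In regime I, we have $|\Delta_z^2G_k|\gtrsim H_k$ on a set of volume $\gtrsim h_k^d$, while $\|\Delta_z^2F\|_\infty\lesssim2^{-j}H_k$ by \eqref{eq:three}. In regime IV, we have $\Delta^2_zG_k=\|G_k\|_\infty\asymp\eps_k$ on a set of volume $\gtrsim1$, while \eqref{eq:three} gives
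\[
 \vol\{|\Delta_z^2F|>\|G_k\|_\infty/2\}\lesssim2^{-j}\min\{N_k/K_k,\ R_k/K_k^2\}=2^{-j}.
\]
These constants are independent of $j$ and $k$. Fixing $j$ large, we obtain in both cases
\[
 b_k(0,q)\lesssim\|\Delta_z^2(G_k-F)\|_q\lesssim\|G_k-F\|_q\lesssim2^{-\mu k}\qquad(k\ge j).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:deep}
If $\sup_n\bl(n)=\infty$, then $\A$ embeds into no Sobolev or Besov space with $s>0$, and into no $L^q$ with $q>p$. Indeed, for every $L\ge2$ its unit ball contains the unit ball for the depth function $\min\{\bl,L\}$ and the weight bound $1$. For that smaller space, $b_k\ge2^{k(\nu\max\{\eta,s/2\}-\alpha)}$, which is unbounded once $L$ is large.
\end{remark}

\end{document}
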